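\documentclass[oneside,a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathds{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\title{Spaces of homomorphisms, rank filtrations\\ and homology stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

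\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated group. We give an elementary proof that homology stability passes from spaces of unitary representations of $G$ to those of $G\times\Z^r$, and likewise for their conjugation quotients. Gritschacher derived this from the local-to-global principle for factorisation homology. We instead compare two filtered spaces with the same strata, one of which is acyclic. This also gives an integral stable range of slope one for $\Hom(\Z^r,U(n))$.

Gritschacher states his theorem for the component of the trivial representation. His proof tacitly uses that this component is closed under direct summands, which we show can fail. We prove the statement that his argument yields for arbitrary $G$, and we recover the stability results in his applications. We do not decide the printed statement without the summand condition.
\end{abstract}

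\section{Introduction}\label{sec:intro}

Let $G$ be a finitely generated discrete group. The space $\Hom(G,U(n))$ is a compact real algebraic set on which $U(n)$ acts by conjugation. Adding a trivial summand embeds it in $\Hom(G,U(n+1))$. We ask how the effect of these embeddings on homology changes when $G$ is replaced by $G\times\Z^r$.

Gritschacher \cite{G} approached this question through deformation $K$-theory. He identifies the $\mathbb{E}_\infty$-space of representations of $G\times\Z^r$ with the factorisation homology over a torus of the one for $G$. He then applies the local-to-global principle of Kupers and Miller \cite{KM}, whose proof uses $E_n$-cell attachments and stability for configuration spaces.

Our argument is direct. A representation of $G\times\Z$ is a representation of $G$ with a commuting unitary matrix $u$. Write $u=e^{2\pi ih}$, where $h$ is Hermitian with spectrum in $[0,1)$. Using $h$ as a coordinate in place of $u$ changes the topology, and the new space has no compactly supported cohomology. It does not change the strata on which $h$ has fixed rank. The acyclic space therefore controls these strata, and the strata control the original space.

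\subsubsection*{Homology stability}

\begin{definition}
Let $C$ be an abelian group. A sequence of spaces $K_0\to K_1\to\cdots$ is \emph{stable} with coefficients in $C$ if, for each $i$, the map $H_i(K_{n-1};C)\to H_i(K_n;C)$ is bijective for all but finitely many $n$.
\end{definition}

\begin{definition}
A \emph{family} $X$ for $G$ consists of compact, semialgebraic, conjugation invariant subsets $X_n\subseteq\Hom(G,U(n))$, $n\geq0$, which contain the trivial homomorphisms and satisfy $X_m\oplus X_n\subseteq X_{m+n}$. A unitary representation \emph{belongs to $X$} if it is isomorphic to a point of some $X_n$. We let
\[
X^{(r)}_n\subseteq\Hom(G\times\Z^r,U(n))
\]
be the set of homomorphisms for which every joint eigenspace of $\Z^r$, viewed as a representation of $G$, belongs to $X$.
\end{definition}

One family is $X_n=\Hom(G,U(n))$, for which $X_n^{(r)}=\Hom(G\times\Z^r,U(n))$. Another is formed by the path-components $\Hom_{\one}(G,U(n))$ of the trivial homomorphisms. All sequences of representation spaces below are formed using $\rho\mapsto\rho\oplus\one$, and $C$ is arbitrary unless specified.

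\begin{theorem}\label{thm:main}
Let $X$ be a family for a finitely generated group $G$, and let $r\geq0$. The sequence $X_n$ is stable if and only if $X_n^{(r)}$ is stable. The sequence $X_n/U(n)$ is stable if and only if $X_n^{(r)}/U(n)$ is stable.
\end{theorem}

\begin{corollary}\label{cor:main}
The sequence $\Hom_{\one}(G\times\Z^r,U(n))$ is stable for every $r\geq0$ in each of the following cases:
\begin{enumerate}
\item[(1)] the sequence $\Hom_{\one}(G,U(n))$ is stable, and this family is closed under direct summands;
\item[(2)] the sequence $\Hom(G,U(n))$ is stable.
\end{enumerate}
The same holds with all three sequences replaced by their conjugation quotients.
\end{corollary}

\subsubsection*{Comparison with Gritschacher's statement}

The main stability theorem of \cite{G} (Theorem 1.2, restated as Theorems 4.1 and 4.7) is Corollary \ref{cor:main}(1) \emph{without} the condition on direct summands. The condition is automatic when all the spaces $\Hom(G,U(n))$ are connected.

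In general the proof in \cite{G} needs it too. That proof goes through \cite[Variant 3.9]{G}, which amounts to identifying $\Hom_{\one}(G\times\Z^r,U(n))$ with $X_n^{(r)}$ for $X_n=\Hom_{\one}(G,U(n))$. Example \ref{ex:klein} shows that for the Klein bottle group the inclusion between these spaces is not even a homology equivalence.

What the argument of \cite{G} establishes for arbitrary $G$ is Theorem \ref{thm:main} for the family $\Hom_{\one}$. We prove this in full. We do not prove the unrestricted statement printed in \cite{G}, and we do not know whether it is true. The groups treated in \cite[Section 4.2]{G}, including the Klein bottle group, all fall under Corollary \ref{cor:main}(2); see Example \ref{ex:surfaces}.

\subsubsection*{Stable ranges}

The same proof shows that a linear range of slope at most one is preserved.

\begin{theorem}\label{thm:range}
Let $C$ be $\Z$ or a field, and let $0<\lambda\leq1$. Suppose that a family $X$ satisfies $H_i(X_n,X_{n-1};C)=0$ for all $n\geq1$ and $i<\lambda n$. Then so does $X^{(r)}$ for every $r\geq0$. The same holds for the conjugation quotients.
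\end{theorem}

For the trivial group we may take $\lambda=1$.

\begin{corollary}
For every $r\geq0$, the map
\[
H_i(\Hom(\Z^r,U(n));\Z)\to H_i(\Hom(\Z^r,U(n+1));\Z)
\]
is bijective for $i<n$ and surjective for $i=n$.
\end{corollary}

This may be compared with the range $i\leq n/2$ obtained from \cite{KM} in \cite[Remark 4.10]{G}. Rational stability for these spaces is due to Ramras and Stafa \cite{RS}, and the optimal rational range to Kishimoto and Takeda \cite{KT}.

\subsubsection*{Earlier work}

Decomposing a representation of $G\times\Z^r$ into eigenspaces is also the starting point of \cite{G}. The filtration of $U(n)$ by the rank of $u-1$ is the one in H.~Miller's stable splitting \cite{Miller}. Adem, G\'omez and Gritschacher \cite{AGG} extended it to commuting tuples, and our description of the strata as bundles follows theirs. Recovering an open stratum inductively from a known total space, using compact supports, is the method of Arnol'd \cite{Arnold} and Segal \cite{Segal}.

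The spaces $W_n$ below play the role of a bar construction. The idea of relating stability to the vanishing of cells, or of the homology of bar constructions, comes from \cite{KM,GKRW,RW}. We use no stability theorem from any of these papers.

\subsubsection*{Organisation of the paper}

Section \ref{sec:recollection} lists the standard facts we need. Section \ref{sec:filtration} constructs the two filtered spaces and describes their strata. Section \ref{sec:stability} contains the proofs of the results above and two examples.

\section{Recollection of cohomology with compact supports}\label{sec:recollection}

Let $D$ be an abelian group. For a locally compact Hausdorff space $S$, write $H_c^*(S)$ for compactly supported sheaf cohomology with coefficients in $D$; see \cite{BredonSheaf}. On compact spaces this theory is homotopy invariant, and on compact polyhedra it agrees with singular cohomology. Put
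\[
\nu(S)=\inf\{i\mid H_c^i(S)\neq0\}\in\{0,1,\dots,\infty\}\,.
\]
For instance, $\nu(\R^k)\geq k$. A \emph{filtration} will always be finite and by closed subsets. Its \emph{strata} are the differences of consecutive terms.

\begin{lemma}\label{lem:nu}
Let $S$ and $S'$ be locally compact Hausdorff spaces.
\begin{enumerate}
\item[(1)] If $S'$ is closed in $S$, then $\nu(S\setminus S')\geq\min\{\nu(S),\nu(S')+1\}$.
\item[(2)] If $S$ has a filtration with strata $S_j$, then $\nu(S)\geq\min_j\nu(S_j)$.
\item[(3)] We have $\nu(S\times S')\geq\max\{\nu(S),\nu(S')\}$. If $D$ is a field, the maximum can be replaced by the sum.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (1) and (2) follow from the exact sequence of a closed subset,
\[
\cdots\to H_c^{i-1}(S')\to H_c^i(S\setminus S')\to H_c^i(S)\to H_c^i(S')\to\cdots.
\]
Item (3) follows from the Leray spectral sequence $H_c^a(S;H_c^b(S'))\Rightarrow H_c^{a+b}(S\times S')$ and symmetry, and for a field from the K\"unneth formula.
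\end{proof}

From now on we take $D=\Hom(C,\Q/\Z)$, or $D=C$ if $C$ is a field.

\begin{lemma}\label{lem:criterion}
Let $K_0\subseteq K_1\subseteq\cdots$ be compact triangulable spaces. Then
\[
\nu(K_n\setminus K_{n-1})=\inf\{i\mid H_i(K_n,K_{n-1};C)\neq0\}\,.
\]
In particular, the sequence is stable if and only if $\nu(K_n\setminus K_{n-1})\to\infty$.
\end{lemma}
\begin{proof}
The group $H_c^i(K_n\setminus K_{n-1})\cong H^i(K_n,K_{n-1};D)$ is obtained from $H_i(K_n,K_{n-1};C)$ by applying $\Hom(-,\Q/\Z)$, or the linear dual if $C$ is a field. Both functors detect the zero object.
\end{proof}

The lemma applies to $X_n$ and to $X_n/U(n)$ for any family $X$. Indeed, compact semialgebraic sets are triangulable \cite[Theorem 9.2.1]{BCR}. The quotient $X_n/U(n)$ is homeomorphic to such a set, namely the image of $X_n$ under a finite system of generators for the real invariant polynomials. Finally, $X_{n-1}/U(n-1)\to X_n/U(n)$ is injective, because complete reducibility allows one to cancel a trivial summand.

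\section{The rank filtration}\label{sec:filtration}

Fix a family $X$ for $G$.

\subsection{The circle and the half-open interval}

\begin{construction}
For $J\subseteq\C$ let $X_n(J)$ be the space of pairs $(\rho,h)$ such that
\begin{itemize}
\item $\rho\in\Hom(G,U(n))$, and $h$ is a normal $n\times n$ matrix commuting with $\rho(G)$;
\item the eigenvalues of $h$ lie in $J$, and each eigenspace of $h$ belongs to $X$.
\end{itemize}
Note that $\rho\in X_n$ for every such pair. We set
\[
Y_n=X_n(S^1)=X_n^{(1)},\qquad Z_n=X_n([0,1)),\qquad W_n=X_n((0,1))\,.
\]
A bar denotes the quotient by conjugation, as in $\bar Z_n=Z_n/U(n)$.
\end{construction}

The space $X_n(J)$ is the union, over all partitions $n=n_1+\dots+n_l$, of the images of the polynomial maps
\[
U(n)\times\prod_{j=1}^l(X_{n_j}\times J)\to X_n(J),\qquad
(g,(\rho_j,z_j)_j)\mapsto g\Big(\bigoplus_j\rho_j,\ \bigoplus_j z_j1_{n_j}\Big)g^*\,.
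\]
These maps land in $X_n(J)$ even when some $z_j$ coincide, since $X$ is closed under direct sums. Hence $Y_n$ and $X_n([0,1])$ are compact and semialgebraic. The subsets $Z_n$ and $W_n$ are open in $X_n([0,1])$, so they are locally compact.

Each eigenspace of a direct sum is a direct sum of eigenspaces. It follows that $Y=X^{(1)}$ is a family for $G\times\Z$. By induction every $X^{(r)}$ is a family, since by definition
\begin{equation}\label{eq:iterate}
X^{(r+1)}=(X^{(r)})^{(1)}\,.
\end{equation}

The map $(\rho,h)\mapsto(\rho\oplus\one,h\oplus0)$ is injective on the compact space $X_{n-1}([0,1])$, and by cancellation it is injective on conjugation quotients. The preimage of $Z_n$ is $Z_{n-1}$. We may thus regard $Z_{n-1}\subseteq Z_n$ and $\bar Z_{n-1}\subseteq\bar Z_n$ as closed subspaces.

\begin{lemma}\label{lem:acyclic}
For $n\geq1$ we have $\nu(Z_n)=\nu(\bar Z_n)=\infty$.
\end{lemma}
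\begin{proof}
The complement $B$ of $Z_n$ in $X_n([0,1])$ consists of the pairs for which $1$ is an eigenvalue of $h$. As $n\geq1$, it contains $X_n\times\{1_n\}$. The equivariant homotopy
\[
(\rho,h)\mapsto(\rho,(1-t)h+t1_n),\qquad 0\leq t\leq1,
\]
deformation retracts both $B$ and $X_n([0,1])$ onto $X_n\times\{1_n\}$. It is well defined because the eigenspaces do not change for $t<1$, and $\rho\in X_n$. So the inclusion of compact spaces $B\subseteq X_n([0,1])$ is a homotopy equivalence, as is the inclusion of their quotients. Now apply the exact sequence of a closed subset.
\end{proof}

Filter $Z_n$ by the closed conditions $\rk h\leq p$, and filter $Y_n$ by the closed conditions $\rk(u-1)\leq p$ on its points $(\rho,u)$. Let $S_{n,p}\subseteq Z_n$ be the stratum where $\rk h=p$.

\begin{lemma}\label{lem:exp}
The map $\varepsilon(\rho,h)=(\rho,e^{2\pi ih})$ is an equivariant bijection $Z_n\to Y_n$ taking $Z_{n-1}$ onto $Y_{n-1}$. It maps $S_{n,p}$ homeomorphically onto the stratum $\rk(u-1)=p$.
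\end{lemma}
\begin{proof}
The first assertion is the spectral theorem. For the second, the same formula defines a continuous, hence closed, map from the compact space
\[
\{(\rho,h)\in X_n([0,1])\mid\rk h\leq p\}
\]
to $Y_n$. On this space $\rk(e^{2\pi ih}-1)=\rk h-\dim\ker(h-1)$. The full preimage of the stratum $\rk(u-1)=p$ is therefore $S_{n,p}$. So the continuous bijection from $S_{n,p}$ to that stratum is closed.
\end{proof}

Consequently, $Y_n\setminus Y_{n-1}$ and $Z_n\setminus Z_{n-1}$ have filtrations with the same strata
\[
T_{n,p}=S_{n,p}\setminus S_{n-1,p},\qquad0\leq p\leq n\,.
\]
Likewise, $\bar Y_n\setminus\bar Y_{n-1}$ and $\bar Z_n\setminus\bar Z_{n-1}$ have the same strata $T'_{n,p}=\bar S_{n,p}\setminus\bar S_{n-1,p}$. Since $S_{n-1,n}=\emptyset$, the top strata are $T_{n,n}=W_n$ and $T'_{n,n}=\bar W_n$.

\subsection{The strata}

We use the convention $X_{-1}=\bar X_{-1}=\emptyset$.

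\begin{lemma}\label{lem:strata}
Let $n=p+q\geq1$ with $p,q\geq0$.
\begin{enumerate}
\item[(1)] There is a homeomorphism $T'_{n,p}\cong\bar W_p\times(\bar X_q\setminus\bar X_{q-1})$.
\item[(2)] The space $T_{n,p}$ has a filtration in which every stratum is of the form
\[
\R^k\times W_p\times(X_q\setminus X_{q-1}),\qquad\text{or}\qquad\R^k\times W_p\times X_q\ \text{ with }k\geq2q\,.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Sending $(\rho,h)$ to the image of $h$ is a continuous equivariant map from $S_{n,p}$ to the Grassmannian $\Gr_p(\C^n)=U(n)/(U(p)\times U(q))$. Restriction to the image and kernel of $h$ identifies the fibre over $\C^p$ with $W_p\times X_q$. A space with an equivariant map to a homogeneous space of a compact group is induced from the fibre \cite[Proposition II.3.2]{BredonGroups}, so
\[
S_{n,p}\cong U(n)\times_{U(p)\times U(q)}(W_p\times X_q)\,.
\]
For $q\geq1$, the inclusion of $S_{n-1,p}$ is induced by $U(n-1)\subseteq U(n)$ and $X_{q-1}\subseteq X_q$. Passing to quotients gives (1).

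For (2), filter the Grassmannian by adding one Schubert cell $E\cong\R^k$ at a time. If $E\subseteq\Gr_p(\C^{n-1})$, choose a section of the principal bundle $U(n-1)\to\Gr_p(\C^{n-1})$ over $E$. It trivialises $S_{n,p}$ and $S_{n-1,p}$ over $E$ simultaneously, and we obtain a stratum of the first kind.

Otherwise $E$ is disjoint from $\Gr_p(\C^{n-1})$, and its Schubert symbol $j_1<\dots<j_p$ ends in $j_p=n$. Then $k=2\sum_a(j_a-a)\geq2q$. The bundle $S_{n,p}$ is trivial over $E$ and no point of $S_{n-1,p}$ lies over $E$, so we obtain a stratum of the second kind.
\end{proof}

\section{Homology stability}\label{sec:stability}

\subsection{Comparison of the two filtrations}

We write out the argument for the spaces $X_n$. For the quotients, put bars on $W,X,Y,Z$ and replace $T$ by $T'$ throughout. Set
\[
w_p=\nu(W_p),\qquad x_q=\min\{\nu(X_q\setminus X_{q-1}),2q\},\qquad y_n=\nu(Y_n\setminus Y_{n-1})\,.
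\]
Lemmas \ref{lem:strata} and \ref{lem:nu} give $\nu(T_{n,p})\geq\max\{w_p,x_{n-p}\}$. The $T_{n,p}$ are the strata of $Y_n\setminus Y_{n-1}$, so
\begin{equation}\label{eq:y}
y_n\geq\min_{0\leq p\leq n}\max\{w_p,x_{n-p}\}\qquad(n\geq1).
\end{equation}

They are also the strata of $Z_n\setminus Z_{n-1}$. For $n\geq2$ this space has $\nu=\infty$, by Lemmas \ref{lem:acyclic} and \ref{lem:nu}(1). Removing the closed union of the strata with $p<n$ leaves $W_n$. Hence Lemma \ref{lem:nu}(1) and (2) give
\begin{equation}\label{eq:w}
w_n\geq1+\min_{0\leq p<n}\max\{w_p,x_{n-p}\}\qquad(n\geq2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sequence $X_n$ is a retract of $X_n^{(r)}$, which gives one implication. For the other we may assume $r=1$, by (\ref{eq:iterate}). By Lemma \ref{lem:criterion} we are given $x_n\to\infty$ and must show $y_n\to\infty$.

We prove by induction on $d$ that $w_p\geq d$ for all large $p$. This is trivial for $d=0$. Assume it for $d$, and choose $N\geq1$ such that $w_p\geq d$ and $x_p\geq d$ for all $p\geq N$. If $n\geq2N$ and $0\leq p\leq n$, then $p\geq N$ or $n-p\geq N$, so
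\[
\max\{w_p,x_{n-p}\}\geq d\,.
\]
Now (\ref{eq:w}) gives $w_n\geq d+1$ for $n\geq2N$, which completes the induction. At the same time (\ref{eq:y}) gives $y_n\geq d$ for $n\geq2N$. Thus $y_n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $X$ be the family in (1) or (2). It is closed under sums and summands, so $X_n^{(r)}$ is the preimage of $X_n$ under restriction to $G$. In particular, $\Hom_{\one}(G\times\Z^r,U(n))$ is a path-component of $X_n^{(r)}$.

The sequence $X_n^{(r)}$ is stable by Theorem \ref{thm:main}. We may assume $C\neq0$. Stability in degree zero then says that $X_{n-1}^{(r)}\to X_n^{(r)}$ is bijective on path-components for large $n$. The map on $H_i$ is thus the direct sum of the maps between corresponding components. When it is bijective, so is each summand. The argument applies equally to the quotients, whose components correspond to those of $X_n^{(r)}$ because $U(n)$ is connected.
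\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The integral homology groups involved are finitely generated. They vanish below a given degree if and only if the homology with coefficients in every field does. So we may assume that $C$ is a field, and that $r=1$.

By Lemma \ref{lem:nu}(3), the inequalities (\ref{eq:y}) and (\ref{eq:w}) now hold with $w_p+x_{n-p}$ in place of the maximum. The hypothesis gives $x_q\geq\lambda q$ for all $q\geq0$. Moreover $w_0\geq0$, and $w_1\geq1\geq\lambda$ because $W_1=X_1\times(0,1)$. By (\ref{eq:w}) and induction, $w_n\geq\lambda n$ for all $n$. Then (\ref{eq:y}) gives $y_n\geq\lambda n$, and Lemma \ref{lem:criterion} finishes the proof.
\end{proof}

\subsection{Examples}

Neither example is used in the proofs above. The first shows why the summand condition appears in Corollary \ref{cor:main}(1).

\begin{example}\label{ex:klein}
Let $G=\langle a,b\mid bab^{-1}=a^{-1}\rangle$ and $X_n=\Hom_{\one}(G,U(n))$. The character $\chi$ with $\chi(a)=-1$ and $\chi(b)=1$ is not in $X_1$, since every character sends $a$ to $\pm1$. Consider the path
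\[
a\mapsto\begin{pmatrix}e^{i\theta}&0\\0&e^{-i\theta}\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad0\leq\theta\leq\pi\,.
\]
At both ends $a$ acts by $\pm1$, so the image of $b$ can be moved to the identity. Hence $\chi\oplus\chi\in X_2$, and $X$ is not closed under summands.

Let $P=\Hom_{\one}(G\times\Z,U(2))$. It contains $X_2^{(1)}$, as one sees by moving the eigenvalues of $u$ to $1$. We claim that $H^1(P;\Z/2)\to H^1(X_2^{(1)};\Z/2)$ is not injective.

For $(\rho,u)\in P$ we have $\det\rho(a)=1$, so $\tau=\operatorname{tr}\rho(a)$ lies in $[-2,2]$. If $|\tau|<2$, then $\rho(b)$ interchanges the two eigenlines of $\rho(a)$. In that case $\rho$ is irreducible and $u$ is a scalar. Over the open set $\{\tau<2\}$ take the double cover formed by the square roots of $\det u$. The scalar $u$ trivialises it over $\{|\tau|<2\}$, so we can glue it to the trivial double cover of $\{\tau>-2\}$.

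The resulting double cover of $P$ is non-trivial along the loop $(\chi\oplus\chi,\diag(z,1))$, $z\in S^1$. On $X_2^{(1)}$, however, $u$ is a scalar also when $\tau=-2$, because no line on which $a$ acts by $-1$ belongs to $X$. So the cover is trivial on $X_2^{(1)}$, which proves the claim.

The cover is defined by conjugation invariant data, so the claim also holds for quotients and for Borel constructions. For $A=\Z$, the two twisting maps of \cite[Variant 3.9]{G} factor in rank two through the Borel construction and the quotient of $X_2^{(1)}$, respectively. Hence neither is an equivalence for this group.
\end{example}

\begin{example}\label{ex:surfaces}
Consider the finitely generated groups $G$ for which the whole sequence $\Hom(G,U(n))$ is integrally stable. This class is closed under $G\mapsto G\times\Z$ by Theorem \ref{thm:main}, and under free products by the K\"unneth theorem.

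By work of Ramras it contains the fundamental group of every closed aspherical surface $\Sigma$. If $\Sigma$ is orientable, the representation spaces are connected and the map from rank $n$ to rank $n+1$ is $(2n-1)$-connected \cite[Section 4.5]{RThesis}. If $\Sigma$ is non-orientable, the connectivity of
\[
\Hom(\pi_1\Sigma,U(n))\to\Map_*(\Sigma,BU(n))
\]
tends to infinity with $n$ \cite[Section 3]{RModuli}. The targets form a stable sequence, because $\Sigma$ is two-dimensional and $BU(n)\to BU(n+1)$ is $(2n+1)$-connected.

By Corollary \ref{cor:main}(2), the sequence $\Hom_{\one}(G,U(n))$ is therefore integrally stable for every group built from these surface groups by free products and direct products with $\Z$. These are the stability statements of \cite[Section 4.2]{G}.
\end{example}

\end{document}
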